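\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}

\begin{document}

\title{A Short Proof of Monotonicity for the Range\\ of a Perturbed Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Sun showed that inserting deterministic jumps into the path of a random walk cannot lower its expected range. Their theorem covers three classes of symmetric walks, one of which is the simple symmetric random walk on $\Z^d$. Its proof uses a symmetric domination argument on $\Z$, a separate first passage argument on $\Z^d$, and a coupling of two walks. We deduce the whole theorem from one telescoping inequality. The only input is a sequence of test functions that are maximal at the origin, and for each class such a sequence is written down and checked in a few lines. The Pascal principle for a particle among Poisson traps with continuous holding times follows as a corollary.
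\end{abstract}

\section{Introduction}

Let $Z:=(Z_n)_{n\geq 0}$ be a random walk on $\Z^d$ whose steps have a symmetric law $p(\cdot)$. Suppose that between any two steps the walker also makes a jump prescribed in advance. Can these jumps be chosen so that fewer sites are visited on average? Chen and Sun~\cite{CS14} conjectured that they cannot, and proved this for three classes of walks. The purpose of this note is to give a short proof of their theorem, with one argument for all three classes. The conjecture for arbitrary symmetric $p(\cdot)$ is not addressed here.

In the statement, random steps take place at even times and prescribed jumps at odd times. For a path $\gamma$, write $R_n(\gamma):=\{\gamma_0,\ldots,\gamma_n\}$.

\begin{teo}\label{T:range}{\bf [Inserted jumps do not lower the expected range \cite{CS14}]}
Let $p(\cdot)$ be symmetric, and suppose that one of the following holds:
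\begin{itemize}
\item[\rm (i)] $d=1$, $p(1)\geq p(2)\geq p(3)\geq\cdots$, and $p(0)\geq p(3)$;
\item[\rm (ii)] $d\geq 1$ and $Z$ is the simple symmetric random walk;
\item[\rm (iii)] $d\geq 1$ and $p(0)\geq \frac12$.
\end{itemize}
Put $\bar Z_{2k}:=\bar Z_{2k+1}:=Z_k$ for $k\geq 0$. If $(f_n)_{n\geq 0}$ is a deterministic sequence in $\Z^d$ such that $f_{2k-1}=f_{2k}$ for every $k\geq 1$, then
\begin{equation}\label{range}
\E[|R_n(\bar Z)|]\leq \E[|R_n(\bar Z+f)|] \qquad \mbox{for all } n\geq 0.
\end{equation}
\end{teo}

The question comes from the following trapping problem, for which \cite{DGRS12, ADS17} provide background. Place on the sites of $\Z^d$ independent Poisson numbers of traps with mean $1$. The traps perform independent continuous time random walks, with step law $p(\cdot)$ and i.i.d.\ holding times of law $\mu$ on $(0,\infty)$. For a deterministic path $X:[0,\infty)\to\Z^d$, let $S_t(X)$ be the probability that $X$ meets no trap during $[0,t]$. The {\em Pascal principle} says that no path does better than standing still. Moreau, Oshanin, B\'enichou and Coppey~\cite{MOBC03, MOBC04} proved a discrete time version for class (iii). Their result contains case (iii) of Theorem~\ref{T:range}, and it yields the principle when $\mu$ is exponential~\cite[Sec.~2.4]{DGRS12}. Related inequalities have been obtained by rearrangement for Brownian motion~\cite{PS12}, L\'evy processes~\cite{DSS14} and the lazy simple random walk~\cite{SW14}. Inserted jumps were introduced in~\cite{CS14} in order to reach other holding times.

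\begin{teo}\label{T:Pascal}{\bf [Pascal principle \cite{CS14}]}
Let $p(\cdot)$ be as in Theorem~\ref{T:range}, and let $\mu$ have no atoms. If $X$ has finitely many jumps in each bounded interval, then $S_t(X)\leq S_t(0)$ for all $t\geq 0$.
\end{teo}

The only earlier proof of Theorem~\ref{T:range} that we know of is the original one. For class (i), it propagates in time a symmetric domination order, which is a family of tail inequalities indexed by all centers and radii. For class (ii), it adapts the first passage decomposition of Moreau et al, and obtains the required bound on transition probabilities from a coupling that tracks the size and parity of every coordinate.

Here the domination argument and the first passage arguments are all replaced by the single inequality (\ref{key}). We compare the moving trap with a static trap placed at its final position. This comparison can be unfavorable at one site only, so we sum it against weights that vanish at that site. The coupling is replaced by the one-line estimate (\ref{odd}), which uses the standard device of conditioning on the number of steps in one coordinate.

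Several ingredients are borrowed. The induction on the excess range is due to Moreau et al. The functions $v_i$ of Section~\ref{S:test}, the sums $p_{k-1}+p_k$ in class (ii), and the layer-cake computation in class (i) come from~\cite{CS14}. What we add is the observation that the argument of Moreau et al still works when the transition kernel is altered at the origin as it evolves. This freedom brings all three classes under one lemma.

Section~\ref{S:reduction} reduces both theorems to one proposition. Section~\ref{S:test} proves the proposition for every walk that has suitable test functions, and Section~\ref{S:classes} supplies these functions. No result from the papers above is assumed.

\section{Reduction to Overlapping Traps}\label{S:reduction}

\begin{prop}\label{P:overlap}{\bf [Pascal principle for overlapping traps]}
Let $p(\cdot)$ be as in Theorem~\ref{T:range}. If $n\geq 0$ and $A_0,\ldots,A_n$ are nonempty finite subsets of $\Z^d$ with $A_{i-1}\cap A_i\neq\emptyset$ for $1\leq i\leq n$, then
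\begin{equation}\label{overlap}
\E\Big[\Big|\bigcup_{i=0}^n (Z_i+A_i)\Big|\Big]\geq \E[|R_n(Z)|].
\end{equation}
\end{prop}

To deduce Theorem~\ref{T:range}, take $A_i:=\{f_{2i},f_{2i+1}\}$, so that $f_{2i}\in A_{i-1}\cap A_i$. The union in (\ref{overlap}) is then $R_{2n+1}(\bar Z+f)$. If the last set is replaced by $A_n:=\{f_{2n}\}$, the union is $R_{2n}(\bar Z+f)$. Since $R_{2n}(\bar Z)=R_{2n+1}(\bar Z)=R_n(Z)$, this gives (\ref{range}).

To deduce Theorem~\ref{T:Pascal}, let $Y$ be a trap started at the origin. The number of traps that meet $X$ during $[0,t]$ is Poisson, with mean
\begin{equation}\label{mean}
\sum_{y\in\Z^d}\P\big(y+Y(s)=X(s)\mbox{ for some } s\leq t\big)=\E\big[|\{Y(s)-X(s): s\leq t\}|\big].
\end{equation}
We must show that $X\equiv0$ minimizes this mean. Write $Y(s)=Z_i$ for $\sigma_i\leq s<\sigma_{i+1}$, where $\sigma_0=0$ and the $\sigma_i$ are the partial sums of the holding times, and condition on $(\sigma_i)_{i\geq0}$. If $\sigma_n\leq t<\sigma_{n+1}$, the set on the right of (\ref{mean}) is $\bigcup_{i\leq n}(Z_i+A_i)$, where $A_i:=\{-X(s):\sigma_i\leq s<\sigma_{i+1},\ s\leq t\}$. As $\mu$ has no atoms, almost surely $X$ is constant near each of $\sigma_1,\ldots,\sigma_n$. Hence $-X(\sigma_i)\in A_{i-1}\cap A_i$, and (\ref{overlap}) gives the claim.

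\section{Comparison by Test Functions}\label{S:test}

For $g$ bounded and $w$ summable on $\Z^d$, write
$$
Pg(x):=\sum_{y}p(y)g(x+y), \qquad \langle g,w\rangle:=\sum_x g(x)w(x).
$$
The operator $P$ fixes constants, and $\langle g,Pw\rangle=\langle Pg,w\rangle$ because $p(\cdot)$ is symmetric. Let $\delta_0$ be the indicator of the origin. We call functions $g_0=\delta_0,g_1,g_2,\ldots$ on $\Z^d$ a {\em test sequence} if, for some constants $c_0\in\R$ and $c_1,c_2,\ldots\geq0$,
\begin{align}
& g_{k+1}=Pg_k-c_k\delta_0 && \mbox{for all } k\geq 0, \label{evolve}\\
& 0\leq g_k(x)\leq g_k(0)\leq 1 && \mbox{for all } k\geq 0,\ x\in\Z^d. \label{peak}
\end{align}
Thus $g_k$ evolves like the law of the walk, except that mass may be removed from the origin at any step, and may be added there at the first step. Proposition~\ref{P:overlap} is the combination of the next two lemmas.

\begin{lem}\label{L:compare}
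The conclusion of Proposition~\ref{P:overlap} holds for every symmetric $p(\cdot)$ that has a test sequence.
\end{lem}

\begin{lem}\label{L:exist}
Every $p(\cdot)$ in classes {\rm (i)--(iii)} has a test sequence.
\end{lem}

\noindent
{\bf Proof of Lemma~\ref{L:compare}.} We use strong induction on $n$, the case $n=0$ being $|A_0|\geq 1$. Let $n\geq 1$. Translating all the sets by one vector, we may assume that $0\in A_{n-1}\cap A_n$. Put $v_{-1}:=0$ and
$$
v_i(x):=\P\Big(Z_i+x\in\bigcup_{j=0}^i(Z_j+A_j)\Big), \qquad 0\leq i\leq n,
$$
so that $\sum_x v_i(x)$ is the expected size of this union. Clearly $v_i=1$ on $A_i$, and conditioning on $Z_i-Z_{i-1}$ gives $v_i=Pv_{i-1}$ off $A_i$. In particular, $v_i\geq Pv_{i-1}$ everywhere. Let $v_i^0$ be the same function when every set is $\{0\}$, and let $w_i:=v_i-v_i^0$. Then
\begin{equation}\label{w}
w_i\geq Pw_{i-1}\ \mbox{ off the origin}, \qquad w_i(0)\leq 0, \qquad w_{n-1}(0)=w_n(0)=0.
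\end{equation}
The excess range $\Delta_i:=\sum_x w_i(x)$ is nonnegative for $i<n$ by the induction hypothesis, and we must show that $\Delta_n\geq 0$.

The numbers $m_k:=g_k(0)$ are nonincreasing, since $m_1\leq 1=m_0$, and $m_{k+1}\leq Pg_k(0)\leq m_k$ for $k\geq1$. Define
$$
T_k:=\langle m_k-g_k,\,w_{n-k}\rangle, \qquad 0\leq k\leq n+1.
$$
The weight $m_k-g_k$ is nonnegative and vanishes at the origin. So (\ref{w}) and (\ref{evolve}) give, for $0\leq k\leq n$,
\begin{equation}\label{key}
\begin{aligned}
T_k\ \geq\ \langle m_k-g_k,\,Pw_{n-k-1}\rangle\ &=\ \langle m_k-g_{k+1}-c_k\delta_0,\,w_{n-k-1}\rangle\\
&=\ T_{k+1}+(m_k-m_{k+1})\Delta_{n-k-1}-c_kw_{n-k-1}(0)\ \geq\ T_{k+1}.
\end{aligned}
\end{equation}
In the last step, $c_kw_{n-k-1}(0)\leq0$ holds for $k\geq1$ because $c_k\geq0$, and for $k=0$ because $w_{n-1}(0)=0$. Finally $T_0=\Delta_n-w_n(0)=\Delta_n$ and $T_{n+1}=0$, so $\Delta_n\geq0$. \qed

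The overlap of the sets was used only to allow $c_0<0$. When $c_0\geq 0$, it is enough to arrange that $0\in A_n$, and (\ref{overlap}) holds for arbitrary nonempty finite sets. For singletons and class (iii), this is the result of Moreau et al~\cite{MOBC03, MOBC04}, and the sum of (\ref{key}) over $k$ is their recursive inequality.

\section{Test Functions for the Three Classes of Random Walks}\label{S:classes}

\noindent
{\bf Proof of Lemma~\ref{L:exist}.} Let $p_k:=P^k\delta_0$ be the law of the sum of $k$ steps, and let $\psi(\theta):=\sum_x p(x)\cos(\theta\cdot x)$. By Fourier inversion,
\begin{equation}\label{fourier}
p_k(0)-p_k(x)=\int_{[-\pi,\pi]^d}\big(1-\cos(\theta\cdot x)\big)\,\psi(\theta)^k\,\frac{{\rm d}\theta}{(2\pi)^d}\ \geq\ 0 \qquad \mbox{if $k$ is even or $\psi\geq0$}.
\end{equation}

\medskip\noindent
{\em Class} (iii). Here $\psi\geq 2p(0)-1\geq0$, so $g_k:=p_k$ is a test sequence, with all $c_k=0$.

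\medskip\noindent
{\em Class} (ii). Take $g_k:=p_{k-1}+p_k$ for $k\geq1$. Then (\ref{evolve}) holds with $c_0=-1$ and all other $c_k=0$. Write $\{k-1,k\}=\{2m,j\}$ with $j$ odd. By parity, $p_{2m}$ and $p_j$ have disjoint supports and $g_k(0)=p_{2m}(0)\leq1$. Since $p_{2m}\leq p_{2m}(0)$ by (\ref{fourier}), condition (\ref{peak}) reduces to $p_j\leq p_{2m}(0)$. This is immediate if $j=2m+1$, as then $p_j=Pp_{2m}$.

If $j=2m-1$, then $p_{2m}(0)=Pp_j(0)=p_j(e_1)$ by lattice symmetry, where $e_1:=(1,0,\ldots,0)$. So we need $p_j(x)\leq p_j(e_1)$. For $d=1$, this says that the middle binomial coefficients are the largest. For $d\geq2$, any $x$ with $p_j(x)>0$ has an odd coordinate, so we may take $x=(x_1,x')$ with $x_1$ odd and $x'\in\Z^{d-1}$. Let $b_\ell$ be the probability that exactly $\ell$ of the $j$ steps are in the first coordinate. With superscripts indicating the dimension of the simple random walk,
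\begin{equation}\label{odd}
p_j(x)=\sum_{\ell\leq j,\ \ell\ {\rm odd}} b_\ell\, p^{(1)}_\ell(x_1)\,p^{(d-1)}_{j-\ell}(x')\ \leq \sum_{\ell\leq j,\ \ell\ {\rm odd}} b_\ell\, p^{(1)}_\ell(1)\,p^{(d-1)}_{j-\ell}(0)=p_j(e_1).
\end{equation}
The inequality uses the case $d=1$, and (\ref{fourier}) at the even time $j-\ell$.

\medskip\noindent
{\em Class} (i). Let $g_{k+1}$ be $Pg_k$ with its value at $0$ replaced by its value at $1$, that is, $c_k:=Pg_k(0)-Pg_k(1)$. We show by induction that, for $k\geq1$, the function $g_k$ is even and summable with
\begin{equation}\label{flat}
1\geq g_k(0)=g_k(1)\geq g_k(2)\geq\cdots\geq0,
\end{equation}
and along the way that $c_k\geq0$. The function $g_1$ has the stated properties because it equals $p$ off the origin. If $g_k$ has them, then it is a nonnegative combination of the indicators $I_r:=1_{[-r,r]}$ with $r\geq1$, namely $g_k=\sum_{r\geq1}(g_k(r)-g_k(r+1))I_r$. For $r\geq1$ and $x\geq0$,
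$$
PI_r(x)-PI_r(x+1)=p(x-r)-p(x+r+1)\geq0,
$$
because either $1\leq|x-r|<x+r+1$, or $x=r$ and $p(0)\geq p(3)\geq p(2r+1)$. Hence $Pg_k$, which is even, summable and $[0,1]$-valued, is nonincreasing on $\{0,1,2,\ldots\}$. This gives $c_k\geq0$, and also (\ref{flat}) for $g_{k+1}$. \qed

\begin{thebibliography}{MOBC04}

\bibitem[ADS17]{ADS17}
S.~Athreya, A.~Drewitz and R.~Sun.
Random walk among mobile/immobile traps: a short review.
arXiv:1703.06617, 2017.

\bibitem[CS14]{CS14}
L.-C.~Chen and R.~Sun.
A monotonicity result for the range of a perturbed random walk.
{\em J.\ Theoret.\ Probab.} 27, 2014. arXiv:1203.1389.

\bibitem[DGRS12]{DGRS12}
A.~Drewitz, J.~G\"artner, A.~F.~Ram\'irez and R.~Sun.
Survival probability of a random walk among a Poisson system of moving traps.
In {\em Probability in Complex Physical Systems}, Springer, 2012. arXiv:1010.3958.

\bibitem[DSS14]{DSS14}
A.~Drewitz, P.~Sousi and R.~Sun.
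Symmetric rearrangements around infinity with applications to L\'evy processes.
{\em Probab.\ Theory Related Fields} 158, 2014. arXiv:1110.5592.

\bibitem[MOBC03]{MOBC03}
M.~Moreau, G.~Oshanin, O.~B\'enichou and M.~Coppey.
Pascal principle for diffusion-controlled trapping reactions.
{\em Phys.\ Rev.\ E} 67, 045104(R), 2003. arXiv:cond-mat/0303273.

\bibitem[MOBC04]{MOBC04}
M.~Moreau, G.~Oshanin, O.~B\'enichou and M.~Coppey.
Lattice theory of trapping reactions with mobile species.
{\em Phys.\ Rev.\ E} 69, 046101, 2004. arXiv:cond-mat/0401190.

\bibitem[PS12]{PS12}
Y.~Peres and P.~Sousi.
An isoperimetric inequality for the Wiener sausage.
{\em Geom.\ Funct.\ Anal.} 22, 2012. arXiv:1103.6059.

\bibitem[SW14]{SW14}
P.~Sousi and P.~Winkler.
Mixing times and moving targets.
{\em Combin.\ Probab.\ Comput.} 23, 2014. arXiv:1210.5236.

\end{thebibliography}

\end{document}
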